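\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fbar}{\overline{\FF}_q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Stable factors and Markov groups]{Stable factors and Markov groups for iterated polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Boston conjectured that almost all of the degree of a high iterate of a quadratic polynomial $f$ over a finite field of odd characteristic is carried by factors that stay irreducible under further composition with $f$. For $f(z)=z^2-1$ over any such field, we prove that these stable factors occur above every point of every preimage tree. This is the conjecture for $f$ with ``open and dense'' in place of ``full measure.'' It follows that for each irreducible $g$, the largest irreducible factor of $g\circ f^n$ has degree exactly $\kappa 2^n$ for some $\kappa>0$ and all large $n$. We prove the corresponding results for $1-(1-z^a)^b$, where $a$ and $b$ are prime powers. We also answer a question of Goksel: for every postcritically finite quadratic polynomial, the Jones--Boston Markov model gives the cycle statistics of a group that contains the arboreal Galois group.
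\end{abstract}

\maketitle

Let $\Fq$ be a finite field with algebraic closure $\Fbar$, let $f\in\Fq[z]$ have degree $d\geq 2$, and write $f^n$ for the composition of $n$ copies of $f$. Given an irreducible polynomial $g\in\Fq[z]$, put
\[ D_g(n):=\max\{\deg h : h\in\Fq[z] \text{ is an irreducible factor of } g\circ f^n\}. \]
We say that $g$ is \emph{$f$-stable} if $g\circ f^n$ is irreducible for all $n\geq 0$. A point $\alpha\in\Fbar$ is $f$-stable if its minimal polynomial is, or equivalently if every $f^n(z)-\alpha$ is irreducible over $\Fq(\alpha)$.

The iterated preimages of $\alpha$ form a rooted tree, whose boundary is the space of paths
\[ \partial T(\alpha):=\{(x_n)_{n\geq 0} : x_0=\alpha \text{ and } f(x_{n+1})=x_n \text{ for all } n\}. \]
It carries the product topology, and also a probability measure, obtained by choosing each $x_{n+1}$ uniformly from the $d$ roots of $f(z)-x_n$, counted with multiplicity. Call a path \emph{stable} if it passes through an $f$-stable point. The stable paths form an open set. The central problem about this set is the following \emph{settledness} conjecture from \cite{BosJon,JonBos}.

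\begin{conj}[Jones--Boston]
\label{conj:settled}
Let $q$ be odd, and let $f\in\Fq[z]$ be a quadratic polynomial that is not a monomial. Then the stable paths have measure $1$ in $\partial T(0)$.
\end{conj}

The evidence for Conjecture~\ref{conj:settled} comes from computations and from a Markov model for the factorizations, proposed in \cite{JonBos} and refined in \cite{GXB}. Cortez and Lukina \cite{CorLuk} and Ejder and Kocak \cite{EjdKoc} have studied the density of settled elements in groups of tree automorphisms. Such results do not decide the behavior of a given Frobenius element, however. Apart from conjugates of power maps and Chebyshev polynomials, we know of no $f$ for which it had been shown that every $\partial T(\alpha)$ contains even one stable path.

A closely related problem, studied by G\'omez-P\'erez, Ostafe, and Shparlinski \cite{GOS} and by Reis \cite{Reis}, is to determine how fast $D_g(n)$ grows. Trivially $D_g(n)\leq d^n\deg g$. The general lower bound of \cite{Reis}, valid outside degenerate cases, is only linear in $n$.

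In this paper we solve the growth problem, and prove the topological form of Conjecture~\ref{conj:settled}, for the basilica polynomial $z^2-1$ and a family of its relatives. There are no exceptional fields and no exceptional base points.

\begin{mthm}
Let $a,b>1$ be prime powers, both prime to $q$. Let $f\in\Fq[z]$ be conjugate, by an affine map defined over $\Fq$, to
\[ 1-z^a \qquad\text{or}\qquad 1-(1-z^a)^b. \]
Let $d:=\deg f$, and let $g\in\Fq[z]$ be irreducible. Then:
\begin{enumerate}
\item For some $n\geq 0$, the polynomial $g\circ f^n$ has an $f$-stable factor. Hence the stable paths are open and dense in $\partial T(\alpha)$ for every $\alpha\in\Fbar$.
\item There is a constant $\kappa>0$ such that $D_g(n)=\kappa d^n$ for all large $n$.
\item If $d=2$ and $Q:=q^{\deg g}$, then statement~\textup{(1)} holds for some $n\leq 6\log_2 Q+9$, and
\[ D_g(n)\geq 2^{n-9}Q^{-6} \quad\text{for all } n\geq 0. \]
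\end{enumerate}
\end{enumerate}
\end{mthm}

The case $d=2$ consists of the conjugates of $z^2-1$, that is, all quadratic polynomials whose finite critical point has exact period $2$. We stress that we do not prove the measure statement of Conjecture~\ref{conj:settled}, which remains open even for $z^2-1$.

Statement~(2) has a consequence in characteristic zero. Let $K$ be a number field, let $f(z)=z^2-1$, and let $\mathfrak{p}\nmid 2$ be a prime at which $x_0\in K$ and $1+x_0$ are units. Modulo $\mathfrak{p}$, the polynomial $f^n(z)-x_0$ is separable, and the degrees of its irreducible factors are powers of $2$. Thus the residue degree of $\mathfrak{p}$ in $K(f^{-n}(x_0))$ equals $\kappa_{\mathfrak{p}}2^n$ for some $\kappa_{\mathfrak{p}}>0$ and all large $n$.

The proof relies on an identity of Ahmad, Benedetto, Cain, Carroll, and Fang \cite[Lemma~1.1]{ABCCF}: under $z^2-1$, a suitable product of two second preimages of $x$ is a square root of $-x$. They iterate it to construct $2$-power roots of unity from the preimage tree; see also \cite{HamJon,Pink}. Over a finite field, those roots of unity force degrees of size at least a constant times $2^{n/2}$. To reach $2^n$, we split the identity into a root extraction and a norm, and we apply it to the even and the odd levels of the tree simultaneously, along a single path. The process cannot start if certain elements have odd multiplicative order, and we use the finiteness of the field to get past such elements.

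Our second result concerns the Markov model itself. Suppose that a quadratic polynomial $f$ over a number field is \emph{postcritically finite}, or PCF, so that its critical point has finite orbit. The model then predicts how often each factorization pattern of $f^n$ occurs modulo primes. Jones and Boston found that this prediction can disagree with the Galois group, but that in their computations it was still the cycle data of \emph{some} group. Goksel \cite[Question~2.12]{Gok} asked whether this holds for all $n$ and all PCF quadratic $f\in\ZZ[z]$. For the \emph{even} model, which uses only primes congruent to $1$ modulo $4$, he constructed such groups for conjugates of $z^2$ and $z^2-1$, and for some conjugates of $z^2-2$. Theorem~\ref{thm:markov} answers the question affirmatively, for both the full and the even model, over every number field. Moreover, our groups contain the corresponding Galois groups.

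The paper is organized as follows. Section~\ref{sec:depth} introduces the depth of an element of a finite field and describes its behavior under roots and norms. In Section~\ref{sec:periodic}, we record the weaker exponential bound that holds for critical points of any period. We prove statements (1) and (2) of the Main Theorem in Section~\ref{sec:stable}, and statement (3) in Section~\ref{sec:uniform}. Section~\ref{sec:markov}, which is independent of the others, treats the Markov model.

\section{Depths in finite fields}
\label{sec:depth}

Throughout Sections~\ref{sec:depth}--\ref{sec:uniform}, we use the following notation.
\begin{tabbing}
\hspace{8mm} \= \hspace{17mm} \= \kill
\> $\ell$: \> a prime not dividing $q$ \\
\> $v_\ell$: \> the $\ell$-adic valuation on $\ZZ$ \\
\> $o_\ell(u)$: \> the $\ell$-adic valuation of the multiplicative order of $u\in\Fbar^{\times}$ \\
\> $\phi_m$: \> the polynomial $\phi_m(z):=1-z^m$
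\end{tabbing}
Elementary properties of cyclic groups give
\begin{equation}
\label{eq:ultra}
o_\ell(uu')\leq\max\{o_\ell(u),o_\ell(u')\},
\end{equation}
as well as
\begin{equation}
\label{eq:rootorder}
o_\ell(y)=o_\ell(u)+v \quad\text{if } y^{\ell^v}=u \text{ and } o_\ell(u)>0.
\end{equation}
We also need the standard formula
\begin{equation}
\label{eq:lte}
v_\ell(Q^k-1)=v_\ell(Q-1)+v_\ell(k) \quad\text{for } k\geq 1.
\end{equation}
It holds for integers $Q>1$ with $Q\equiv 1\pmod{\ell}$ if $\ell$ is odd, and with $Q\equiv 1\pmod 4$ if $\ell=2$.

\begin{defin}
\label{def:depth}
Let $F$ be a finite extension of $\Fq$, and let $u\in F^\times$. The \emph{$\ell$-depth} of $u$ in $F$ is
\[ \delta_\ell(u,F):=\sup\{j\geq 0 : u \text{ is an $\ell^j$-th power in } F\}. \]
\end{defin}

Because $F^\times$ is cyclic, we have
\begin{equation}
\label{eq:depth}
\delta_\ell(u,F)=\begin{cases}
v_\ell(|F|-1)-o_\ell(u) & \text{ if } o_\ell(u)>0,\\
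\infty & \text{ if } o_\ell(u)=0.
\end{cases}
\end{equation}
Our first lemma says that taking a root lowers a finite positive depth, no matter which root is taken.

\begin{lemma}
\label{lem:root}
Let $u\in F^\times$ have finite depth $\delta:=\delta_\ell(u,F)$. If $\ell=2$, assume that $\sqrt{-1}\in F$. Let $v\geq 1$, and let $y\in\Fbar$ satisfy $y^{\ell^v}=u$. Then
\[ [F(y):F]=\ell^{\max\{v-\delta,0\}} \quad\text{and}\quad \delta_\ell\big(y,F(y)\big)=\max\{\delta-v,0\}. \]
\end{lemma}

\begin{proof}
Put $Q:=|F|$ and $e:=v_\ell(Q-1)$. Since $o_\ell(u)>0$, we have $\ell\mid Q-1$, and so equation~\eqref{eq:lte} applies to $Q$. By \eqref{eq:rootorder} and \eqref{eq:depth}, we have $o_\ell(y)=e-\delta+v$. The prime-to-$\ell$ part of the order of $y$ is the same as for $u$, so it divides $Q-1$. Therefore $y\in\FF_{Q^k}$ if and only if
\[ e+v_\ell(k)\geq e-\delta+v. \]
The least such $k$ is $\ell^{\max\{v-\delta,0\}}$, which proves the first formula. Equation~\eqref{eq:depth} now gives
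\[ \delta_\ell\big(y,F(y)\big)=e+\max\{v-\delta,0\}-(e-\delta+v)=\max\{\delta-v,0\}. \qedhere \]
\end{proof}

The second lemma transfers a bound on depth from a point to at least one of its preimages.

\begin{lemma}
\label{lem:norm}
Let $x\in F^\times$ and $m\geq 1$. Then there is some $y\in\Fbar$ with $\phi_m(y)=x$ and
\[ \delta_\ell\big(1-y,F(y)\big)\leq\delta_\ell(x,F). \]
\end{lemma}

\begin{proof}
Write $z^m-(1-x)=h_1\cdots h_k$ with each $h_i\in F[z]$ monic and irreducible, and choose a root $y_i$ of $h_i$. Evaluating at $z=1$ gives
\[ x=\prod_{i=1}^k h_i(1)=\prod_{i=1}^k N_{F(y_i)/F}(1-y_i). \]
If every $1-y_i$ is an $\ell^j$-th power in $F(y_i)$, then $x$ is an $\ell^j$-th power in $F$. We may therefore take $y=y_i$, where $i$ minimizes $\delta_\ell(1-y_i,F(y_i))$.
\end{proof}

\section{Critical points of arbitrary period}
\label{sec:periodic}

Before turning to the Main Theorem, we show what roots of unity alone can give. The next result is a quantitative form, over finite fields, of the constructions in \cite[Lemma~1.2]{ABCCF} and \cite{HamJon}. It applies, for example, to every $z^2+c$ in odd characteristic with $c\neq 0$ and $0$ periodic.

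\begin{prop}
\label{prop:periodic}
Let $m=\ell^v>1$, and let $f\in\Fq[z]$ be a nonconstant polynomial in $z^m$ that is not a monomial. Suppose that $f^r(0)=0$ for some $r\geq 1$. Then for each irreducible $g\in\Fq[z]$, there is some $C>0$ such that
\[ D_g(n)\geq C m^{n/r} \quad\text{for all } n\geq 0. \]
\end{prop}

\begin{proof}
Let $\alpha$ be a root of $g$. Suppose that all iterated preimages of $\alpha$ were periodic. Since $f$ is injective on periodic points, each point in the cycle of $\alpha$ would then be an entire fiber of $f$. Fibers are invariant under multiplication by $m$-th roots of unity, so we would have $\alpha=0$ and $f^{-1}(0)=\{0\}$, making $f$ a monomial. Hence there is a nonperiodic point $x_0\in f^{-n_0}(\alpha)$ for some $n_0\geq 0$. Because $0$ is periodic, no iterated preimage of $x_0$ is $0$.

We claim that for each $k\geq 1$, there are $y,y'\in f^{-rk}(x_0)$ with $o_\ell(y/y')\geq kv$. For $k=1$, take any $y\in f^{-r}(x_0)$, and multiply it by a primitive $m$-th root of unity to get $y'$.

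Now suppose $y,y'$ have been found for some $k$. Write $f^r(z)=H(z^m)$, so that $H(0)=0$. Let $u_1,\ldots,u_e$ and $u'_1,\ldots,u'_e$ be the roots of $H-y$ and $H-y'$, with multiplicity. Comparing constant terms gives
\[ \prod_{i=1}^e \frac{u_i}{u'_i}=\frac{y}{y'}. \]
By \eqref{eq:ultra}, some $i$ has $o_\ell(u_i/u'_i)\geq kv$. Any $m$-th roots of $u_i$ and $u'_i$ lie in $f^{-r(k+1)}(x_0)$, and by \eqref{eq:rootorder} they satisfy the claim for $k+1$.

By the claim and \eqref{eq:ultra}, some point of $f^{-rk}(x_0)$ has order divisible by $m^k$. Let $t$ be its degree over $\Fq$, and put $Q:=q^{2(\ell-1)}$. Then $m^k\mid Q^t-1$, so \eqref{eq:lte} gives $t\geq m^k/(Q-1)$. Thus $D_g(n_0+rk)\geq m^k/(Q-1)$. The result follows because $D_g$ is nondecreasing.
\end{proof}

\section{Locating a stable point}
\label{sec:stable}

In this section, we fix prime powers $a,b>1$ prime to $q$, and we work with
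\[ f:=\phi_b\circ\phi_a=1-(1-z^a)^b. \]
Each $\phi_m$ exchanges $0$ and $1$, so $f$ fixes both of these points.

We subdivide the preimage tree as follows. Put $m_n:=b$ for $n$ even and $m_n:=a$ for $n$ odd, and let $\ell_n$ be the prime dividing $m_n$. Fix $\alpha\in\Fbar$ with $\alpha\neq 0,1$, and place it at \emph{height} $0$. The \emph{children} of a node $x$ at height $n$ are the solutions $y$ of
\[ \phi_{m_n}(y)=x, \quad\text{that is,}\quad y^{m_n}=1-x, \]
and they have height $n+1$. The nodes at height $2n$ are then the points of $f^{-n}(\alpha)$. No node is $0$ or $1$, and $\Fq(x)\subseteq\Fq(y)$ whenever $y$ is a child of $x$.

\begin{defin}
\label{def:live}
For a node $x$ at height $n$, define
\[ A(x):=\delta_{\ell_n}\big(1-x,\Fq(x)\big) \quad\text{and}\quad B(x):=\delta_{\ell_{n+1}}\big(x,\Fq(x)\big). \]
We say that $x$ is \emph{live} if both are finite, that is, if $\ell_n$ divides the order of $1-x$, and $\ell_{n+1}$ divides the order of $x$.
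\end{defin}

Lemma~\ref{lem:root} holds for every child, so we are free to choose the child that Lemma~\ref{lem:norm} provides. This is why both depths can be controlled along one path.

\begin{lemma}
\label{lem:step}
Let $x$ be a live node at height $n$.
\begin{enumerate}
\item There is a live child $y$ of $x$ with $A(y)\leq B(x)$ and $o_{\ell_n}(y)\geq 2$.
\item Suppose that $\ell_n$ is odd or that $\sqrt{-1}\in\Fq(x)$. Then this child satisfies $B(y)\leq\max\{A(x)-1,0\}$. If also $A(x)=0$, then $[\Fq(y):\Fq(x)]=m_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:norm}, applied with $F=\Fq(x)$ and $\ell=\ell_{n+1}$, gives a child $y$ with $A(y)\leq B(x)<\infty$. Since $y^{m_n}=1-x$ and $o_{\ell_n}(1-x)>0$, equation~\eqref{eq:rootorder} gives $o_{\ell_n}(y)\geq 2$. Because $\ell_{n+2}=\ell_n$, we have $B(y)=\delta_{\ell_n}(y,\Fq(y))$, which is therefore finite. This proves statement~(1). Statement~(2) is Lemma~\ref{lem:root} with $\ell=\ell_n$ and $u=1-x$.
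\end{proof}

\begin{lemma}
\label{lem:descent}
Let $x$ be a live node, and put $k:=\max\{A(x),B(x)\}$. If $ab$ is even, assume that $\sqrt{-1}\in\Fq(x)$. Then there is an infinite path upward from $x$ on which every step after the first $2k$ has full degree. That is, each such step, from a node $w$ at height $n$ to its child $w'$, satisfies $[\Fq(w'):\Fq(w)]=m_n$.
\end{lemma}

\begin{proof}
Build the path by applying Lemma~\ref{lem:step} repeatedly. The fields increase along the path, so the hypothesis of Lemma~\ref{lem:step}(2) holds at each step. For three consecutive nodes $w,w',w''$, we obtain
\[ A(w'')\leq B(w')\leq\max\{A(w)-1,0\} \]
and
\[ B(w'')\leq\max\{A(w')-1,0\}\leq\max\{B(w)-1,0\}. \]
Thus $A=B=0$ after $2k$ steps. By Lemma~\ref{lem:step}, these equalities persist at all later nodes of the path, and all later steps have full degree.
\end{proof}

It remains to find a live node. The point of the next proof is that in the absence of live nodes, we could climb the tree forever without leaving one finite field.

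\begin{lemma}
\label{lem:live}
If $\alpha$ is not periodic under $f$, then some node is live.
\end{lemma}

\begin{proof}
For $\ell\in\{\ell_0,\ell_1\}$, fix a primitive $\ell$-th root of unity $\zeta_\ell\in\Fbar$. Starting from $x_0:=\alpha$, we choose a child $x_{n+1}$ of $x_n$ whose order is divisible by $\ell_n$, as follows.
\begin{itemize}
\item[(i)] If $\ell_n$ divides the order of $1-x_n$, let $x_{n+1}$ be any child.
\item[(ii)] Otherwise, $1-x_n$ has an $m_n$-th root $y$ in the cyclic group that it generates. Put $x_{n+1}:=\zeta_{\ell_n}y$.
\end{itemize}
For each $n\geq 1$, the order of $x_n$ is divisible by $\ell_{n-1}=\ell_{n+1}$. Hence, if case~(i) occurs for some $n\geq 1$, then $x_n$ is live.

Suppose instead that case~(ii) occurs for all $n\geq 1$. Then every $x_n$ lies in the finite field $\Fq(x_1,\zeta_{\ell_0},\zeta_{\ell_1})$. Therefore $x_{2i}=x_{2j}$ for some $i<j$. Applying $f^j$ gives $f^{j-i}(\alpha)=\alpha$, a contradiction.
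\end{proof}

\begin{proof}[Proof of statements \textup{(1)} and \textup{(2)} of the Main Theorem]
\textbf{Step 1}.
We first show that for $f=\phi_b\circ\phi_a$, every $\alpha\in\Fbar$ has an $f$-stable iterated preimage.

The set $f^{-1}(\alpha)$ has at least two elements. Indeed, if $\alpha\neq 1$, then $\alpha$ has $b$ distinct preimages under $\phi_b$; and $f^{-1}(1)$ consists of the $a$-th roots of unity. At most one element of $f^{-1}(\alpha)$ is periodic. Replacing $\alpha$ by a preimage, we may therefore assume that $\alpha$ is not periodic. In particular, $\alpha\neq 0,1$.

Lemma~\ref{lem:live} provides a live node. Apply Lemma~\ref{lem:step}(1) twice to reach another live node $x$. If $ab$ is even, then one of these two steps produced a node of order divisible by $4$, and so $\sqrt{-1}\in\Fq(x)$. Lemma~\ref{lem:descent} now gives a path whose steps eventually all have full degree. Let $\beta$ be a node of even height far enough along this path. For every $n$, the polynomial $f^n(z)-\beta$ has a root of degree $(ab)^n$ over $\Fq(\beta)$, so it is irreducible. Thus $\beta$ is $f$-stable.

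\medskip

\textbf{Step 2}.
The same conclusion holds for $f=\phi_a$. Indeed, Step~1 applies to $f^2=\phi_a\circ\phi_a$, and an $f^2$-stable point $\beta$ is $f$-stable, because a factorization of $f^n(z)-\beta$ would give one of $f^{2n}(z)-\beta$. The conclusion is also preserved by affine conjugation over $\Fq$, which does not change the field generated by a point. Hence it holds for every $f$ in the Main Theorem.

Applied to a root of $g$, it gives an $f$-stable factor of some $g\circ f^n$. Applied to an arbitrary iterated preimage of $\alpha$, it shows that every finite path extends to a stable path. This proves statement~(1).

\medskip

\textbf{Step 3}.
Each irreducible factor $h'$ of $g\circ f^{n+1}$ divides $h\circ f$ for some irreducible factor $h$ of $g\circ f^n$, and $\deg h'=e\deg h$ for an integer $e$ with $1\leq e\leq d$. The sequence $D_g(n)/d^n$ is therefore nonincreasing, and its terms belong to the set
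\[ \bigg\{ \deg g\cdot\prod_{i=1}^k \frac{e_i}{d} \;:\; k\geq 0 \text{ and } e_1,\ldots,e_k\in\{1,\ldots,d-1\} \bigg\}. \]
Only finitely many elements of this set exceed any given positive number. By statement~(1), the sequence has a positive lower bound. Hence it is eventually equal to a positive constant, proving statement~(2).
\end{proof}

\begin{remark}
For example, let $q=5$, $f=\phi_2$, and $\alpha=-1$. Then $\alpha$ is live, and along the path of Lemma~\ref{lem:descent} the pair $(A,B)$ takes the values $(0,1)$, $(1,0)$, $(0,0)$. Correspondingly,
\[ f^2(z)+1=-(z^2+z+2)(z^2-z+2), \]
and the last factor is $f$-stable.
\end{remark}

\section{A uniform bound in degree two}
\label{sec:uniform}

The path in Lemma~\ref{lem:live} might be nearly as long as the size of the field. We now replace it by a branching family of paths, which exhausts the field after logarithmically many steps.

\begin{proof}[Proof of statement \textup{(3)} of the Main Theorem]
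We may assume that $f=\phi_2$. We use Section~\ref{sec:stable} with $a=b=2$, so that the nodes at height $n$ are the $n$-th preimages under $f$. Write $o:=o_2$. A point $x\neq 0,1$ is then live if and only if both $x$ and $1-x$ have even order. Note also that $o(u)=1$ if and only if $-u$ has odd order.

Let $\alpha$ be a root of $g$, and put $E:=\FF_{Q^2}$ and $L:=\log_2 Q$. The field $E$ contains $i:=\sqrt{-1}$, as well as $f^{-1}(\alpha)$.

\medskip

\textbf{Step 1}.
If $x\in E\smallsetminus\{0,1\}$ has even order but is not live, then $1-x$ has odd order. Hence $1-x$ has a square root $y\in E$ of odd order, and $o(-y)=1$. In short:
\begin{equation}
\label{eq:child}
\text{such an $x$ has a child } x'\in E \text{ with } o(x')=1.
\end{equation}

It follows that at height at most $2$ there is a point $x_*\in E\smallsetminus\{0,1\}$ that is live or has $o(x_*)=1$. If $\alpha\in\{0,1\}$, take $x_*=-1$. Otherwise, at least one of the two children $\pm y$ of $\alpha$ has even order. Take that child if it is live, and apply \eqref{eq:child} to it if not.

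\medskip

\textbf{Step 2}.
Let $x\in E$ with $o(x)=1$. Suppose that no node in $E$ at most two steps above $x$, including $x$ itself, is live. We claim that three steps above $x$ there are three distinct nodes in $E$ with $o=1$.

The children of $x$ are $\pm y\in E$, where $y$ has odd order. The child $-y$ has even order and is not live, so $1+y$ has odd order. Since $(1-y)(1+y)=x$, we get $o(1-y)=1$. Therefore $y-1=t^2$ for some $t\in E$ of odd order, and the children of $y$ are $\pm it\in E$, both of even order. Apply \eqref{eq:child} once to each of $\pm it$, and twice in succession starting from $-y$. The three resulting nodes have distinct parents, which proves the claim.

\medskip

\textbf{Step 3}.
Let $k:=\lceil 2\log_3 Q\rceil$. Suppose that no node in $E$ fewer than $3k$ steps above $x_*$ were live. Then repeated use of Step~2 would give $3^k\geq Q^2$ distinct points of $E^\times$ in $f^{-3k}(x_*)$, which is impossible. Hence $E$ contains a live node at height at most
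\[ 3k+1<6\log_3 Q+4<4L+4. \]

By Lemma~\ref{lem:step}(1), this node has a live child $x$ with $i\in\Fq(x)$. We have $x\in\FF_{Q^4}$. Since $v_2(Q^2+1)=1$ and one of $v_2(Q\pm 1)$ is $1$, equation~\eqref{eq:depth} gives
\[ \max\{A(x),B(x)\}\leq v_2(Q^4-1)-1\leq\log_2(Q+1)+1\leq L+2. \]
By Lemma~\ref{lem:descent}, there is an $f$-stable point at some height
\[ n_0\leq (4L+4)+1+2(L+2)=6L+9. \]
For $n\geq n_0$, it follows that $D_g(n)\geq 2^{n-n_0}$, and this inequality is trivial for $n<n_0$. Therefore $D_g(n)\geq 2^{n-9}Q^{-6}$ for all $n\geq 0$.
\end{proof}

\section{The Markov model as a group}
\label{sec:markov}

In this section, $K$ is a number field and $f(z)=z^2+c\in K[z]$ is PCF. Write $c_j:=f^j(0)$. Let $c_1,\ldots,c_N$ be the distinct points of the postcritical orbit, and define $s\in\{0,\ldots,N-1\}$ by $c_{N+1}=c_{s+1}$. If $s=0$, then $c_N=0$; and if $s\geq 1$, then $c_N=-c_s$.

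Fix $x_0\in K\smallsetminus\{c_1,\ldots,c_N\}$. Let $T_n$ be the binary tree formed by the preimages of $x_0$ up to level $n$, and let
\[ G_n:=\Gal\big(K(f^{-n}(x_0))/K\big)\subseteq\Aut(T_n). \]
After a translation, the setting of \cite{Gok} is the case $K=\QQ$, $c\in\{0,-1,-2\}$, and $x_0\in\ZZ$.

Let $\mathfrak{p}$ be a prime of $K$ outside a suitable finite set. Define $\eps\in\FF_2$ to be $0$ if $-1$ is a square modulo $\mathfrak{p}$, and $1$ otherwise. The \emph{type} of a monic irreducible factor $h$ of $f(z)-x_0$ modulo $\mathfrak{p}$ is the vector $t\in\FF_2^N$ in which $t_j=0$ if and only if $h(c_j)$ is a square. If $x$ is a root of $h$, then $h(c_j)$ is the norm of $c_j-x$. Thus $t_j=0$ if and only if $c_j-x$ is a square in the extension of the residue field generated by $x$. For any $t\in\FF_2^N$, we set $t_{N+1}:=t_{s+1}$.

\begin{defin}
\label{def:model}
A \emph{state} consists of an element $\eps\in\FF_2$ and a finite multiset of pairs $(k,t)$, where $k\geq 1$ and $t\in\FF_2^N$. The \emph{Markov model} is the following random sequence of states.

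The state at level $1$ records $\eps$ and the degrees and types of the irreducible factors of $f(z)-x_0$ modulo $\mathfrak{p}$. Each possible state is weighted by the density of the primes that produce it. To pass to the next level, keep $\eps$, and replace each pair $(k,t)$ independently according to these rules.
\begin{itemize}
\item[(M1)] If $t_1\neq k\eps$, replace it by $\big(2k,(t_2,\ldots,t_{N+1})\big)$.
\item[(M2)] If $t_1=k\eps$, replace it by $(k,u)$ and $(k,w)$, where $(u,w)$ is chosen uniformly from the solutions of
\[ u_j+w_j=t_{j+1} \quad\text{for } 1\leq j\leq N, \]
subject, when $s\geq 1$, to $u_N=w_s+k\eps$ and $w_N=u_s+k\eps$.
\end{itemize}
The \emph{even} model is obtained by conditioning on $\eps=0$. In either model, the numbers $k$ at level $n$ form a random partition of $2^n$, whose distribution is the \emph{level $n$ cycle data}.
\end{defin}

When $k\eps=0$, these are the transition rules of \cite{JonBos}, as restated in \cite[Definition~2.7]{Gok}. The terms $k\eps$ are the sign corrections needed for linear factors when $-1$ is not a square. For $z^2-1$, they give exactly the transitions listed in \cite[Example~2.11]{Gok}.

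The \emph{cycle data} of a subgroup of $\Aut(T_n)$ is the distribution of the cycle type, on level $n$, of a uniformly random element.

\begin{thm}
\label{thm:markov}
For every $n\geq 1$, there are subgroups $M_n^+\subseteq M_n\subseteq\Aut(T_n)$ such that:
\begin{enumerate}
\item $M_n$ contains $G_n$, and its cycle data is the level $n$ cycle data of the Markov model.
\item $M_n^+$ contains the Galois group of $f^n(z)-x_0$ over $K(\sqrt{-1})$, and its cycle data is the level $n$ cycle data of the even model.
\end{enumerate}
\end{thm}

\begin{proof}
In Step~1, we attach square roots to the nodes and define a group $H_n$ that preserves certain products of them. In Step~2, we describe how elements of $H_n$ extend to $H_{n+1}$. In Step~3, we show that a random extension obeys the rules (M1) and (M2).

\medskip

\textbf{Step 1}.
For each node $x$ at level at least $1$, and for $1\leq j\leq N$, define
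\[ R_0:=\{\pm\sqrt{-1}\} \quad\text{and}\quad R_j(x):=\{\pm\sqrt{c_j-x}\}. \]
By our assumption on $x_0$, each of these sets has two elements. We regard them as pairwise disjoint, and we let $R_{N+1}(x)$ be another name for $R_{s+1}(x)$.

Let $\pm y$ be the two children of $x$, so that $y^2=x-c_1$. For either choice of the child $y$, multiplication defines maps
\begin{align}
R_0\times R_1(x) &\longrightarrow \{y,-y\}, \label{eq:mapa}\\
R_j(y)\times R_j(-y) &\longrightarrow R_{j+1}(x) \quad\text{for } 1\leq j\leq N, \label{eq:mapb}\\
R_0\times R_s(-y) &\longrightarrow R_N(y) \quad\text{if } s\geq 1. \label{eq:mapc}
\end{align}
Here \eqref{eq:mapb} comes from $(c_j-y)(c_j+y)=c_{j+1}-x$, and \eqref{eq:mapc} comes from $c_N-y=-(c_s+y)$.

Consider the data consisting of an automorphism $\sigma$ of $T_n$, a permutation of $R_0$, and bijections $R_j(x)\to R_j(\sigma x)$ for all $j$ and all nodes $x$ at levels $1,\ldots,n$. Let $H_n$ be the group of those data that satisfy two conditions:
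\begin{itemize}
\item they respect \eqref{eq:mapa}--\eqref{eq:mapc} for all $x$ at levels $1,\ldots,n-1$;
\item their restriction to $R_0$, the nodes $x$ of level $1$, and the sets $R_j(x)$ at those nodes is induced by an element of $\Gal(\overline{K}/K)$.
\end{itemize}
Let $M_n$ be the image of $H_n$ in $\Aut(T_n)$, and let $M_n^+$ be the image of the subgroup that acts trivially on $R_0$. Since Galois respects multiplication, it acts through $H_n$. This gives both containments in the theorem.

\medskip

\textbf{Step 2}.
Let $\sigma\in H_n$, and let $x$ be a node at level $n$ with children $\pm y$. A \emph{local extension} of $\sigma$ at $x$ is a definition of $\sigma$ on $\{y,-y\}$ and on the sets $R_j(\pm y)$ that respects \eqref{eq:mapa}--\eqref{eq:mapc} at $x$. We claim that one exists.

Each of the maps \eqref{eq:mapa}--\eqref{eq:mapc} involves three two-element sets, and it changes sign when either argument does. Hence, once $\sigma$ is defined on any two of the three sets, there is exactly one compatible definition on the third.

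First define $\sigma$ on $\{y,-y\}$ using \eqref{eq:mapa}. If $s=0$, choose arbitrary bijections $R_j(y)\to R_j(\sigma y)$ for all $j$, and use \eqref{eq:mapb} to define $\sigma$ on each $R_j(-y)$. If $s\geq 1$, do this only for $j\leq N-1$, and then use \eqref{eq:mapc} to define $\sigma$ on $R_N(y)$ and $R_N(-y)$. In this case we must still check \eqref{eq:mapb} for $j=N$. For $\iota\in R_0$, $\rho\in R_s(-y)$, and $\rho'\in R_s(y)$, we have
\[ (\iota\rho)(\iota\rho')=-\rho'\rho \quad\text{in } R_{N+1}(x)=R_{s+1}(x). \]
Thus the map \eqref{eq:mapb} for $j=N$ is determined by \eqref{eq:mapc}, by \eqref{eq:mapb} for $j=s$, and by negation. All of these are respected by $\sigma$, which proves the claim.

An extension of $\sigma$ to $H_{n+1}$ is precisely a choice of one local extension at each node of level $n$. In particular, the homomorphism $H_{n+1}\to H_n$ is surjective. Therefore a uniformly random element of $H_{n+1}$ is obtained from a uniformly random element of $H_n$ by choosing its local extensions uniformly and independently.

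\medskip

\textbf{Step 3}.
We attach a state to each $\sigma\in H_n$. Define $\eps$ so that $\sigma$ acts on $R_0$ by $(-1)^\eps$. To a cycle of length $k$ through a node $x$ of level $n$, attach the pair $(k,t)$ for which $\sigma^k$ acts on $R_j(x)$ by $(-1)^{t_j}$. The vector $t$ does not depend on the choice of $x$ in the cycle. We show by induction on $n$ that the state of a uniformly random $\sigma\in H_n$ is distributed as in Definition~\ref{def:model}.

The group $H_1$ is the Galois group of a finite extension of $K$. The state of a Frobenius element at $\mathfrak{p}$ is the state produced by $\mathfrak{p}$, since the $k$-th power of Frobenius fixes $\sqrt{c_j-x}$ exactly when $c_j-x$ is a square in the residue extension of degree $k$. The case $n=1$ is thus the Chebotarev density theorem.

Now fix $\sigma\in H_n$, and extend it at random to $H_{n+1}$. Consider a cycle of $\sigma$ through a node $x$ of level $n$, with pair $(k,t)$. Let $\tau$ be the action of $\sigma^k$ on the children $\pm y$ of $x$ and on the sets $R_j(\pm y)$. It is a composition of $k$ independent local extensions. Fixing the first $k-1$ of them and varying the last, we see that $\tau$ is uniformly distributed over the local extensions of $\sigma^k\in H_n$ at $x$. The maps $\tau$ for different cycles are independent. By \eqref{eq:mapa}, the map $\tau$ exchanges $y$ and $-y$ if and only if $t_1\neq k\eps$.

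If $\tau$ exchanges them, then the cycle lifts to a single cycle of length $2k$. Let $\rho\in R_j(y)$. Then $\tau\rho\in R_j(-y)$, and \eqref{eq:mapb} gives
\[ (\tau\rho)(\tau^2\rho)=\sigma^k(\rho\cdot\tau\rho)=(-1)^{t_{j+1}}\rho\cdot\tau\rho. \]
Hence $\tau^2\rho=(-1)^{t_{j+1}}\rho$, which is rule (M1).

If $\tau$ fixes $y$ and $-y$, then the cycle lifts to two cycles of length $k$. In this case $\tau$ is determined by the signs $(-1)^{u_j}$ and $(-1)^{w_j}$ by which it acts on $R_j(y)$ and $R_j(-y)$. Compatibility with \eqref{eq:mapb} and \eqref{eq:mapc} is exactly the system of equations in (M2). Since $\tau$ is uniformly distributed, $(u,w)$ is a uniformly random solution of that system. This completes the induction.

Finally, a uniformly random element of $H_n$ maps to a uniformly random element of $M_n$, which proves statement~(1). Conditioning on $\eps=0$ gives a uniformly random element of the subgroup acting trivially on $R_0$, and statement~(2) follows in the same way.
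\end{proof}

\begin{remark}
Goksel \cite{Gok} conjectured that the groups he constructed for the even model contain a copy of the Galois group over $\QQ(\sqrt{-1})$. Theorem~\ref{thm:markov}(2) shows that a group with the same cycle data has this property. We have not compared $M_n^+$ with his explicit generators.
\end{remark}

\begin{remark}
The Main Theorem cannot be deduced from the transition rules alone. For $z^2-1$ and $\eps=0$, the stable factors are those of type $(1,1)$. The rules allow the replacements
\[ (0,0)\mapsto (1,0),(1,0), \qquad (1,0)\mapsto(0,1), \qquad (0,1)\mapsto (1,0),(0,0). \]
If only these are used, then the degrees tend to infinity along every path, and yet the type $(1,1)$ never appears. The Main Theorem shows that no finite field exhibits this behavior. The depths of Definition~\ref{def:depth} rule it out because they detect higher powers, whereas types detect only squares.
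\end{remark}

\end{document}
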